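\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bt}{\boldsymbol{\theta}}

\title{Sharp concentration of simple random tensors\\ by self-normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the sharp dimension-free
concentration inequality for sums of simple random tensors due to Al-Ghattas,
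Chen and Sanz-Alonso. The proof combines a scalar self-normalized inequality
with a Gaussian change of variables. It uses no chaining, no majorizing measure
theorem and no matrix deviation inequality. The same scalar inequality reduces
their theorem on $L_p$ empirical processes to the textbook chaining bound for
sub-Gaussian processes.
\end{abstract}

\section{Introduction}

This paper gives elementary proofs of the two main results of Al-Ghattas, Chen
and Sanz-Alonso \cite{ACS}. The first, Theorem~\ref{thm:tensor}, concerns
independent copies $X_1,\dots,X_N$ of a centered sub-Gaussian vector $X$ with
covariance $\Sigma$. For each integer $p\ge2$ it gives
\[
\E\bigg\|\frac1N\sum_{i=1}^N X_i^{\otimes p}-\E X^{\otimes p}\bigg\|
\lesssim_p \|\Sigma\|^{p/2}\bigg(\sqrt{\frac{r(\Sigma)}{N}}
+\frac{r(\Sigma)^{p/2}}{N}\bigg),
\qquad r(\Sigma):=\frac{\Tr(\Sigma)}{\|\Sigma\|},
\]
together with a tail bound and, for Gaussian $X$, the reverse inequality. The
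second, Theorem~\ref{thm:process}, is the corresponding upper bound for $p$-th
powers of functions in an arbitrary sub-Gaussian class.

Both proofs rest on two observations. First, if $\xi$ is sub-Gaussian, then a
centered sum of i.i.d.\ products $\xi_i\eta_i$ becomes sub-Gaussian once it is
divided by the size of the factors $\eta_i$ alone, however $\xi$ and $\eta$
depend on each other. This bounds the deviation of order $p$ in terms of an
empirical moment of order $m=2p-2$. Second, the same bound controls that
moment. Used at order $m$, it estimates the $m$-th power of an $\ell_m$ norm by
the $(m-1)$-th power of an $\ell_{2m-2}$ norm. The latter norm is the smaller
of the two, so it can be absorbed.

\subsection{Outline}
The theorems are stated in Section~\ref{sec:main}, where we also discuss earlier
proofs and the ideas that we borrow. Section~\ref{sec:tensor} contains the whole
proof of Theorem~\ref{thm:tensor}. Section~\ref{sec:process}, which is not
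needed for tensors, proves Theorem~\ref{thm:process}.
Section~\ref{sec:conclusions} concludes.

\subsection{Notation}
The relation $a\lesssim_p b$ means $a\le C_pb$ with $C_p$ depending on $p$ only,
and $a\asymp_p b$ means that it holds in both directions. Without a subscript
the constant is absolute. For a real random variable $Y$, let
$\|Y\|_{\psi_2}:=\inf\{c>0:\E e^{Y^2/c^2}\le2\}$. We use the elementary bound
$\|Y\|_{L_q}\lesssim_q\|Y\|_{\psi_2}$ freely.

\section{Main results}\label{sec:main}

Subsection~\ref{sub:tensor} treats tensors and Subsection~\ref{sub:process}
treats general function classes.

\subsection{Concentration of simple random tensors}\label{sub:tensor}

Let $H$ be a separable real Hilbert space. For $x\in H$, the simple tensor
$x^{\otimes p}$ is the multilinear form
$(v_1,\dots,v_p)\mapsto\prod_k\ip{x}{v_k}$. The norm of a multilinear form $T$
is the supremum of $|T(v_1,\dots,v_p)|$ over $v_1,\dots,v_p$ in the unit ball.
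We consider a centered random vector $X$ in $H$ that is sub-Gaussian with
constant $K$, that is,
\begin{equation}\label{eq:subg}
\|\ip{X}{v}\|_{\psi_2}\le K\|\ip{X}{v}\|_{L_2}\qquad\text{for all }v\in H.
\end{equation}
We assume that its covariance operator $\Sigma\ne0$ has finite trace. In a
Hilbert space this is the same as the pre-Gaussian hypothesis of \cite{ACS}.
Gaussian vectors satisfy \eqref{eq:subg} with $K=\sqrt{8/3}$.

\begin{theorem}[{\cite[Theorem 2.1]{ACS}}]\label{thm:tensor}
Let $X_1,\dots,X_N$ be independent copies of $X$ and let $p\ge2$ be an integer.
For every $u\ge1$, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:tail}
\bigg\|\frac1N\sum_{i=1}^N X_i^{\otimes p}-\E X^{\otimes p}\bigg\|
\lesssim_p K^p\|\Sigma\|^{p/2}\bigg(\sqrt{\frac{r(\Sigma)}{N}}
+\frac{r(\Sigma)^{p/2}}{N}+\sqrt{\frac uN}+\frac{u^{p/2}}{N}\bigg).
\end{equation}
Consequently,
\begin{equation}\label{eq:mean}
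\E\bigg\|\frac1N\sum_{i=1}^N X_i^{\otimes p}-\E X^{\otimes p}\bigg\|
\lesssim_p K^p\|\Sigma\|^{p/2}\bigg(\sqrt{\frac{r(\Sigma)}{N}}
+\frac{r(\Sigma)^{p/2}}{N}\bigg).
\end{equation}
For Gaussian $X$, \eqref{eq:mean} holds with $\asymp_p$ in place of
$\lesssim_p$.
\end{theorem}

\begin{remark}[Earlier proofs]
The case $p=2$ is due to Koltchinskii and Lounici \cite{KL}. For general $p$,
the proof in \cite{ACS} has two chaining arguments. One follows Mendelson
\cite{Men} and splits each increment into its large and small coordinates. The
other follows Bednorz \cite{Bed} and bounds empirical $\ell_{2p-2}$ norms. The
majorizing measure theorem then brings in the effective rank.

The closest work, and the simplest previous proof that we know, is by Abdalla
and Vershynin \cite{AV}. They replace the second chaining argument by the
$\ell_p$ matrix deviation inequality of Sheu and Wang \cite{SW} and streamline
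the first. Their proof still requires symmetrization, generic chaining,
estimates of order statistics and the majorizing measure theorem. The proof in
Section~\ref{sec:tensor} needs none of these tools. It does share with
\cite{ACS,AV} the idea of passing through an empirical $\ell_{2p-2}$ norm.
\end{remark}

\begin{remark}[Sources of the method]
Averaging over independent Gaussian perturbations of the arguments of a
multilinear form is a PAC-Bayesian technique. It was used by Catoni and Giulini
\cite{CG} for matrices and in \cite{Zhi,Ade,ORT} for tensors. In particular,
Zhivotovskiy \cite{Zhi} combined it with a separate treatment of large
summands. He obtained the rate $\sqrt{r(\Sigma)/N}$ for
$N\gtrsim r(\Sigma)^{p-1}$, with a failure probability that carries a factor
$N$.

Here the large summands are handled by the normalization in
Lemma~\ref{lem:self}. The second half of its proof is the method of mixtures of
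de la Pe\~na, Klass and Lai \cite{PKL}. The first half resembles the exponential
inequalities in \cite{BT,Del}, which normalize by the squares of the whole
summands. Normalizing by one factor only is close in spirit to Mendelson's
treatment of multiplier processes \cite{Men}. Our contribution is this form of
the inequality, and its second use to bound its own normalizer.
\end{remark}

\subsection{$L_p$ empirical processes}\label{sub:process}

Now let $X,X_1,\dots,X_N$ be i.i.d.\ in an arbitrary measurable space, and let
$\F$ be a class of real functions on that space. Write
$\|f\|_{\psi_2}:=\|f(X)\|_{\psi_2}$ and
\[
d=d_{\psi_2}(\F):=\sup_{f\in\F}\|f\|_{\psi_2},\qquad
\gamma=\gamma(\F,\psi_2):=\inf\sup_{f\in\F}\sum_{j\ge0}2^{j/2}
\min_{h\in\F_j}\|f-h\|_{\psi_2}.
\]
The infimum runs over admissible sequences: increasing sequences of subsets
$\F_j\subset\F$ with dense union, $|\F_0|=1$ and $|\F_j|\le2^{2^j}$. We assume
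$0<d<\infty$ and $\gamma<\infty$. We also make the usual separability
convention, so that suprema over $\F$ may be taken over a countable subclass.
For real $p$, the symbol $x^p$ may be read either as $|x|^p$ or as
$\operatorname{sgn}(x)|x|^p$. For integer $p$, one of these is the ordinary
power.

\begin{theorem}[{\cite[Theorem 2.2]{ACS}}]\label{thm:process}
Let $p\ge2$ be real and put
$D:=\sup_{f\in\F}\big|\frac1N\sum_{i=1}^Nf^p(X_i)-\E f^p(X)\big|$. For every
$t\ge1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:process}
D\lesssim_p\frac{d^{p-1}(\gamma+d\sqrt t)}{\sqrt N}
+\frac{(\gamma+d\sqrt t)^p}{N}.
\end{equation}
If $0\in\F$ or $\F=-\F$, then for every $u\ge1$ the first of the bounds
\begin{equation}\label{eq:process2}
D\lesssim_p u\,\frac{\gamma d^{p-1}}{\sqrt N}+u^p\,\frac{\gamma^p}{N},
\qquad\qquad
\E D\lesssim_p\frac{\gamma d^{p-1}}{\sqrt N}+\frac{\gamma^p}{N}
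\end{equation}
holds with probability at least $1-\exp(-u^2\gamma^2/d^2)$, and the second holds
as well.
\end{theorem}

\begin{remark}
For $p=2$ see \cite{Bed,Dir,Men}. Since $\gamma$ is defined by chaining, some
chaining is to be expected here. We need only its most basic form, because
after division by a single random variable the process has sub-Gaussian
increments. This parallels the approach of Liaw, Mehrabian, Plan and Vershynin
\cite{LMPV} for $p=2$, where sub-Gaussian increments are obtained by taking a
square root.
\end{remark}

\section{Concentration of simple random tensors}\label{sec:tensor}

We prove the scalar inequality in Subsection~\ref{sub:self}, the upper bounds of
Theorem~\ref{thm:tensor} in Subsection~\ref{sub:upper}, and the Gaussian lower
bound in Subsection~\ref{sub:lower}.

\subsection{A self-normalized inequality}\label{sub:self}

\begin{lemma}\label{lem:self}
Let $(\xi_i,\eta_i)_{i\le N}$ be independent copies of a pair $(\xi,\eta)$ of
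possibly dependent real random variables. If $\|\xi\|_{\psi_2}\le\sigma$ and
$\|\eta\|_{L_4}\le\tau$, where $\sigma,\tau>0$, then
\[
\Bigg\|\frac{\sum_{i=1}^N(\xi_i\eta_i-\E\xi\eta)}
{\big(\sum_{i=1}^N\eta_i^2+N\tau^2\big)^{1/2}}\Bigg\|_{\psi_2}\le4\sigma .
\]
\end{lemma}

\begin{proof}
By homogeneity, take $\sigma=1$ and $N\tau^2=1$. Put
$A:=\sum_i(\xi_i\eta_i-\E\xi\eta)$ and $V:=\sum_i\eta_i^2+1$, so that $V\ge1$
and $\E V\le2$.

For real $x,y$ and $z:=(y-x/2)^2$ we have
$\partial_y^2e^{xy-y^2}=(4z-2)e^{-z}e^{x^2/4}\le e^{x^2/4}$, because the maximum
of $(4z-2)e^{-z}$ is $4e^{-3/2}<1$. Taylor's formula at $y=0$ therefore gives
\[
e^{xy-y^2}\le1+xy+\tfrac12y^2e^{x^2/4}.
\]
Take $x=\xi$ and $y=\lambda\eta$ with $\lambda\in\R$. Since
$\E\eta^2e^{\xi^2/4}\le\tau^2(\E e^{\xi^2/2})^{1/2}\le2\tau^2$, we get
\[
\E e^{\lambda\xi\eta-\lambda^2\eta^2}\le1+\lambda\E\xi\eta+\lambda^2\tau^2
\le e^{\lambda\E\xi\eta+\lambda^2\tau^2}.
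\]
By independence, $\E e^{\lambda A-\lambda^2V}\le1$ for all $\lambda\in\R$.
Integrating against $\pi^{-1/2}e^{-\lambda^2}\,d\lambda$ yields
\[
\E\Big[(V+1)^{-1/2}\exp\Big(\frac{A^2}{4(V+1)}\Big)\Big]\le1 .
\]
Finally, $V+1\le2V$ and the Cauchy--Schwarz inequality give
\[
\E\exp\Big(\frac{A^2}{16V}\Big)\le\E\exp\Big(\frac{A^2}{8(V+1)}\Big)
\le\big(\E\sqrt{V+1}\,\big)^{1/2}\le3^{1/4}<2.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bounds}\label{sub:upper}

Let $r:=r(\Sigma)\ge1$ and rescale $X$ so that $K^2\|\Sigma\|=1$. Besides
\eqref{eq:subg}, we will use only
\begin{equation}\label{eq:normal}
K^2\|\Sigma\|\le1,\qquad K^2\Tr(\Sigma)\le r .
\end{equation}
These conditions pass to the projection of $X$ on the span of the first $n$
vectors of an orthonormal basis. The norm of a bounded multilinear form is the
increasing limit of the norms of its restrictions to these subspaces. So in
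proving \eqref{eq:tail} we may assume that $H=\R^n$.

Let $g,g_1,g_2,\dots$ be independent $\mathcal N(0,r^{-1}I_n)$ vectors,
independent of the data. We write $\E_g$ for expectation over these vectors and
keep $\E$ for expectation over the data. Put
$\sigma(\theta):=(1+K^2\ip{\theta}{\Sigma\theta})^{1/2}$. By \eqref{eq:subg} and
\eqref{eq:normal},
\begin{equation}\label{eq:sigma}
\|\ip{X}{\theta}\|_{\psi_2}\le\sigma(\theta)\quad(\theta\in\R^n),\qquad
\E_g\,\sigma(v+g)^2\le3\quad(\|v\|\le1).
\end{equation}
Define the smoothed marginals and their largest $\ell_m$ norm by
\[
w_i(v):=\big(\E_g\ip{X_i}{v+g}^2\big)^{1/2},\qquad
W_m:=\sup_{\|v\|\le1}\bigg(\sum_{i=1}^Nw_i(v)^m\bigg)^{1/m}.
\]
Then $W_m$ is finite and nonincreasing in $m$. The theorem follows from two
applications of the next proposition, which is proved at the end of this
subsection.

\begin{proposition}\label{prop:smooth}
Let $q\ge2$ be an integer and let $\varphi(x)=x$ or $\varphi(x)=|x|$. For
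$\bt=(\theta_1,\dots,\theta_q)\in(\R^n)^q$, put
\[
\Delta(\bt):=\sum_{i=1}^N\bigg(\prod_{k=1}^q\varphi(\ip{X_i}{\theta_k})
-\E\prod_{k=1}^q\varphi(\ip{X}{\theta_k})\bigg).
\]
For every $u\ge1$, with probability at least $1-\frac12e^{-u}$, all
$v_1,\dots,v_q$ in the unit ball satisfy
\[
\E_g\,|\Delta(v_1+g_1,\dots,v_q+g_q)|
\lesssim_q\sqrt{r+u}\,\big(\sqrt N+W_{2q-2}^{\,q-1}\big).
\]
\end{proposition}

\begin{proof}[Proof of \eqref{eq:tail} and \eqref{eq:mean}]
Let $s:=\sqrt{r+u}$ and $m:=2p-2\ge2$. With probability at least $1-e^{-u}$, the
conclusion of Proposition~\ref{prop:smooth} holds both for $q=m$,
$\varphi(x)=|x|$ and for $q=p$, $\varphi(x)=x$. We work on this event.

\emph{Step 1: the normalizer.} Take $q=m$, $\varphi(x)=|x|$ and
$v_1=\dots=v_m=v$ with $\|v\|\le1$. If $Y\sim\mathcal N(a,b^2)$, then
$\E|Y|\ge\max\{|a|,\sqrt{2/\pi}\,|b|\}\ge\frac12(\E Y^2)^{1/2}$. Together with
H\"older's inequality, \eqref{eq:sigma} and the independence of the $g_k$, this
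gives
\[
\E_g\prod_{k=1}^m|\ip{X_i}{v+g_k}|\ge2^{-m}w_i(v)^m,\qquad
\E_g\,\E\prod_{k=1}^m|\ip{X}{v+g_k}|
\lesssim_m\big(\E_g\,\sigma(v+g)\big)^m\lesssim_m1 .
\]
Hence $\sum_iw_i(v)^m\lesssim_mN+\E_g|\Delta(v+g_1,\dots,v+g_m)|$. Taking the
supremum over $v$ and using $W_{2m-2}\le W_m$, we obtain
\begin{equation}\label{eq:loop}
W_m^m\le C\big(N+s\sqrt N+sW_m^{m-1}\big),\qquad C=C_m .
\end{equation}
Either $W_m\le2Cs$, or the term $CsW_m^{m-1}$ is at most $\frac12W_m^m$ and can
be moved to the left. Since $s\sqrt N\le N+s^2\le N+s^m$, in both cases
\begin{equation}\label{eq:closed}
W_m^m\lesssim_mN+s^m .
\end{equation}

\emph{Step 2: the tensor.} Take $q=p$ and $\varphi(x)=x$. Now $\Delta$ is the
multilinear form $\sum_i(X_i^{\otimes p}-\E X^{\otimes p})$. As the $g_k$ are
independent and centered,
$\Delta(v_1,\dots,v_p)=\E_g\Delta(v_1+g_1,\dots,v_p+g_p)$. Since $p-1=m/2$,
Proposition~\ref{prop:smooth} and \eqref{eq:closed} yield
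\[
\bigg\|\sum_{i=1}^N\big(X_i^{\otimes p}-\E X^{\otimes p}\big)\bigg\|
\lesssim_p s\big(\sqrt N+W_m^{m/2}\big)\lesssim_p s\sqrt N+s^p .
\]
Dividing by $N$ and undoing the scaling gives \eqref{eq:tail}. Integrating this
tail bound, and using $r\ge1$, gives \eqref{eq:mean}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Fix $\bt$ and apply Lemma~\ref{lem:self} to $\xi=\varphi(\ip{X}{\theta_1})$ and
$\eta=\prod_{k=2}^q\varphi(\ip{X}{\theta_k})$. By H\"older's inequality and
\eqref{eq:sigma}, $\|\eta\|_{L_4}\le C_q\prod_{k=2}^q\sigma(\theta_k)$. Thus
$\E e^{F(\bt)}\le2$, where
\[
F(\bt):=\frac{\Delta(\bt)^2}{B(\bt)},\qquad
B(\bt):=16\,\sigma(\theta_1)^2\bigg(\sum_{i=1}^N\prod_{k=2}^q\ip{X_i}{\theta_k}^2
+C_q^2N\prod_{k=2}^q\sigma(\theta_k)^2\bigg)>0 .
\]
Write $\bg=(g_1,\dots,g_q)$. By Fubini's theorem and Markov's inequality, the
event $\{\E_ge^{F(\bg)}\le4e^u\}$ has probability at least $1-\frac12e^{-u}$.
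Fix a sample in this event, and let $\bv=(v_1,\dots,v_q)$ with all
$\|v_k\|\le1$. Translating the Gaussian integral on $\R^{nq}$ by $\bv$ and
applying Jensen's inequality, we get
\[
4e^u\ge\E_ge^{F(\bg)}
=\E_g\exp\Big(F(\bv+\bg)-r\ip{\bv}{\bg}-\frac r2\|\bv\|^2\Big)
\ge\exp\Big(\E_gF(\bv+\bg)-\frac{qr}2\Big).
\]
So $\E_gF(\bv+\bg)\lesssim_qr+u$. On the other hand, the independence of the
$g_k$, \eqref{eq:sigma} and H\"older's inequality give
\[
\E_gB(\bv+\bg)\lesssim_q\sum_{i=1}^N\prod_{k=2}^qw_i(v_k)^2+N
\le W_{2q-2}^{\,2q-2}+N .
\]
Since $|\Delta|=\sqrt{FB}$, the Cauchy--Schwarz inequality for $\E_g$ finishes
the proof.
\end{proof}

\subsection{The Gaussian lower bound}\label{sub:lower}

Following \cite{KL,ACS}, we test the tensor against a top eigenvector and
against a single summand. A fourth moment computation takes the place of the
conditioning argument used there.

\begin{proposition}\label{prop:lower}
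Let $X$ be centered Gaussian with $\|\Sigma\|=1$ and $\Tr(\Sigma)=r$. For every
integer $p\ge2$,
\[
L:=\E\bigg\|\sum_{i=1}^N\big(X_i^{\otimes p}-\E X^{\otimes p}\big)\bigg\|
\gtrsim_p\sqrt{Nr}+r^{p/2}.
\]
\end{proposition}

\begin{proof}
Write $X=\sum_j\sqrt{\lambda_j}\,Z_je_j$ with orthonormal $e_j$, independent
standard normal $Z_j$, $\lambda_1=1$ and $\sum_j\lambda_j=r$. Setting $p-1$
arguments of the tensor equal to $e_1$ shows that $L\ge\E\|S\|$. Here
$S=\sum_{i\le N}\zeta_i$, and the $\zeta_i$ are independent copies of
$\zeta:=Z_1^{p-1}X-\E[Z_1^{p-1}X]$. By direct computation and Minkowski's
inequality,
\begin{gather*}
\E\|\zeta\|^2=\operatorname{Var}(Z_1^p)+(r-1)\,\E Z_1^{2p-2}\gtrsim_pr,\\
\E\|\zeta\|^4\le16\,\E\|Z_1^{p-1}X\|^4
\le16\Big(\sum_j\lambda_j\|Z_1^{2p-2}Z_j^2\|_{L_2}\Big)^2\lesssim_pr^2 .
\end{gather*}
In the expansion of $\E\|S\|^4$, only the terms whose indices are equal in pairs
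survive, so $\E\|S\|^4\le3N^2\E\|\zeta\|^4$. Also $\E\|S\|^2=N\E\|\zeta\|^2$.
H\"older's inequality then gives
\[
L\ge\E\|S\|\ge\frac{(\E\|S\|^2)^{3/2}}{(\E\|S\|^4)^{1/2}}\gtrsim_p\sqrt{Nr}\ge1 .
\]
Next, Jensen's inequality conditionally on $X_1$ gives
\[
L\ge\E\|X^{\otimes p}-\E X^{\otimes p}\|\ge\E\|X\|^p-\|\E X^{\otimes p}\|
\ge r^{p/2}-\E|Z_1|^p .
\]
As $L\gtrsim_p1$, it follows that $r^{p/2}\le L+\E|Z_1|^p\lesssim_pL$.
\end{proof}

After rescaling, this completes the proof of Theorem~\ref{thm:tensor}.

\section{$L_p$ empirical processes}\label{sec:process}

For a general class, the Gaussian perturbation is replaced by the following
standard bound \cite{Dir,Tal}. Its short proof is recalled in
Appendix~\ref{app}.

\begin{lemma}\label{lem:chain}
Let $\F$ be finite, and let $(Z_f)_{f\in\F}$ satisfy $\|Z_f\|_{\psi_2}\le1$ and
$\|Z_f-Z_h\|_{\psi_2}\le\|f-h\|_{\psi_2}$ for all $f,h\in\F$. For every $t\ge1$,
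with probability at least $1-\frac12e^{-t}$, we have
$\max_{f\in\F}|Z_f|\lesssim\gamma+\sqrt t$.
\end{lemma}

Put $R_m:=\max_{f\in\F}\big(\sum_{i}|f(X_i)|^m\big)^{1/m}$. The counterpart of
Proposition~\ref{prop:smooth} reads as follows.

\begin{proposition}\label{prop:process}
Let $\F$ be finite with $d=1$, and let $q\ge2$ be real. For every $t\ge1$, with
probability at least $1-\frac12e^{-t}$,
\[
\max_{f\in\F}\bigg|\sum_{i=1}^N\big(f^q(X_i)-\E f^q(X)\big)\bigg|
\lesssim_q(\gamma+\sqrt t)\big(\sqrt N+R_{2q-2}^{\,q-1}\big).
\]
\end{proposition}

\begin{proof}
Let $M:=\sqrt N+R_{2q-2}^{\,q-1}$ and
$Z_f:=M^{-1}\sum_i(f^q(X_i)-\E f^q(X))$. For $f,h\in\F\cup\{0\}$, write
$f^q-h^q=\xi\eta$ with $\xi:=f-h$, taking $\eta:=0$ where $f=h$. The mean value
theorem gives $|\eta|\le q\max\{|f|,|h|\}^{q-1}$. Therefore
\[
\|\eta(X)\|_{L_4}\le\tau:=C_q,\qquad
\sum_{i=1}^N\eta(X_i)^2+N\tau^2\le2q^2R_{2q-2}^{\,2q-2}+N\tau^2\lesssim_qM^2 .
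\]
The last bound holds for every sample, so Lemma~\ref{lem:self} implies
$\|Z_f-Z_h\|_{\psi_2}\lesssim_q\|f-h\|_{\psi_2}$. Taking $h=0$ gives
$\|Z_f\|_{\psi_2}\lesssim_q1$. Now apply Lemma~\ref{lem:chain} to a constant
multiple of $(Z_f)_{f\in\F}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
If $\F'\subset\F$ is finite, moving each point of an admissible sequence to a
nearest point of $\F'$ shows that $\gamma(\F',\psi_2)\le2\gamma(\F,\psi_2)$. By
monotone convergence and scaling, it thus suffices to prove \eqref{eq:process}
for finite $\F$ with $d=1$.

Let $s:=\gamma+\sqrt t\ge1$ and $m:=2p-2$. With probability at least $1-e^{-t}$,
the conclusion of Proposition~\ref{prop:process} holds both for $|f|^m$ and for
$f^p$. Since $\E|f(X)|^m\lesssim_m1$ and $R_{2m-2}\le R_m$, the first of these
gives
\[
R_m^m\lesssim_mN+s\sqrt N+sR_m^{m-1}.
\]
This is \eqref{eq:loop} with $R_m$ in place of $W_m$, so
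$R_m^m\lesssim_mN+s^m$ as before. The second then gives
$ND\lesssim_ps(\sqrt N+R_m^{m/2})\lesssim_ps\sqrt N+s^p$, which is
\eqref{eq:process}.

Return to a general class with $0\in\F$ or $\F=-\F$. Its $\psi_2$ diameter is at
least $d$, so the term $j=0$ in the definition of $\gamma$ shows that
$\gamma\ge d/2$. Choosing $t=4u^2\gamma^2/d^2\ge1$ in \eqref{eq:process} gives
the first bound in \eqref{eq:process2}. Integrating \eqref{eq:process} and using
$d\le2\gamma$ gives the second.
\end{proof}

\section{Conclusions and future directions}\label{sec:conclusions}

Both theorems of \cite{ACS} follow from Lemma~\ref{lem:self}, made uniform and
then used at the two orders $2p-2$ and $p$. For tensors, uniformity costs one
translation of a Gaussian integral. For general classes, it costs one
application of the basic chaining bound.

We have not tried to optimize the dependence of the constants on $p$. The
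argument for tensors also uses the same perturbation variance in every
argument. It would be interesting to know whether unequal variances give a
similarly short treatment of the asymmetric tensors studied by Chen and
Sanz-Alonso \cite{CS}.

\appendix
\section{Proof of the auxiliary result in Section~\ref{sec:process}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Choose an admissible sequence and nearest point maps $\pi_j:\F\to\F_j$ such that
$\sum_j2^{j/2}\|f-\pi_jf\|_{\psi_2}\le2\gamma$ for all $f$. Let $k\ge0$ be the
integer with $t\le2^k<2t$. Consider the inequalities
\[
|Z_{\pi_kf}|\le3\cdot2^{k/2},\qquad
|Z_{\pi_{j+1}f}-Z_{\pi_jf}|\le3\cdot2^{j/2}\|\pi_{j+1}f-\pi_jf\|_{\psi_2}
\quad(j\ge k).
\]
As $f$ varies, there are at most $2^{2^k}$ inequalities of the first kind, and
each fails with probability at most $2e^{-9\cdot2^k}$. For each $j$ there are at
most $8^{2^j}$ of the second kind, and each fails with probability at most
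$2e^{-9\cdot2^j}$. So all of them hold outside an event of probability at most
$4\sum_{j\ge k}e^{-6\cdot2^j}\le5e^{-6t}\le\frac12e^{-t}$. Since $\F$ is finite,
$Z_{\pi_jf}=Z_f$ almost surely for large $j$. Summing the inequalities gives
$|Z_f|\le3\sqrt{2t}+12\gamma$ for all $f\in\F$.
\end{proof}

\end{document}
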